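# Exclusive production of $J/\psi\,\eta_c$ pairs at arbitrary angle: the complete leading-order amplitude in collinear factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive in closed form the leading-order amplitude of $\gamma^{(*)}p\to J/\psi\,\eta_c\,p$ for arbitrary transverse momenta of the quarkonia, photon virtuality and polarizations. It includes all eight twist-two gluon generalized parton distributions (GPDs). It also contains a light-quark term of the same order in $\alpha_s$, which had been regarded as a loop correction. The coefficient functions have only simple poles, all in the region $|x|\le\xi$. We prove that the photoproduction amplitudes determine the gluon GPDs uniquely. For pairs produced at $90^\circ$ we give an algebraic formula for $H^g$ at $x=\xi\beta^2$, where $\beta$ is the velocity of the quarkonia in their center-of-mass frame.

## I. Introduction

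Hard exclusive reactions probe the proton through its GPDs [1]. These enter the amplitudes as integrals over the momentum fraction $x$, and in the classical $2\to2$ channels the integrals leave whole families of "shadow" GPDs undetermined [2]. The situation improves when a pole of the coefficient function moves with the measured kinematics, as in double deeply virtual Compton scattering [3] and in some $2\to3$ processes [4].

Gluon GPDs are harder to reach in this way. With light mesons in the final state, two-gluon exchange can make the collinear amplitude divergent [5,6], and the recent calculation of meson pair production [6] is restricted to channels without this exchange. Heavy quarkonia are a natural alternative. Single $J/\psi$ production is known beyond leading order [7], and moving poles have been found in $\eta_c\gamma$ and $\chi_c\gamma$ production [8].

The $J/\psi\,\eta_c$ channel was proposed in the dipole picture in [9]. Siddikov and Schmidt [10] then studied it in collinear factorization, and to our knowledge theirs remains the only such calculation. They set the quarkonium transverse momenta to zero in the coefficient function, omitted gluon transversity, and assigned the light quarks to higher orders. They concluded that a deconvolution of the amplitude appeared impossible.

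Here we remove these three restrictions and carry out the deconvolution. Our result also corrects that of [10] at zero transverse momentum. The calculation can be done by hand because the two collinear gluons of the target form a plane wave, which in light-front perturbation theory only shifts transverse momenta. The ingredients of this method are known: the light-front rules [11], propagation in plane waves [12], and time-ordered background-field calculations of exclusive amplitudes [13].

Section II describes the kinematics and states the amplitude. Section III evaluates it for real photons and reconstructs the GPDs. Section IV contains the conclusions. The amplitude is derived in the two appendices.

## II. Exclusive production of the quarkonium pair

As in [10], we assume collinear factorization and work at leading order in $\alpha_s$ and in the velocity expansion of nonrelativistic QCD (NRQCD) [14]. Both mesons have mass $M=2m_c$ and share their momentum equally between the quarks. We neglect intrinsic charm and QED corrections, and require the final hadrons to be well separated kinematically.

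### A. Kinematics of the process

Let $q$, $p_1$ and $p_2$ be the momenta of the photon, $J/\psi$ and $\eta_c$. We write $q^2=-Q^2$ and $s=(p_1+p_2)^2$, and $W$ is the photon–proton energy. In the hard subprocess we neglect the proton mass and the momentum transfer $t$. The target then supplies the light-like momentum $K=p_1+p_2-q=2\xi\bar P$, where $\bar P$ is the average proton momentum.

The mesons have transverse momenta $\pm\boldsymbol p$. With $\bar z\equiv1-z$, and likewise for other variables,

$$z=\frac{K\cdot p_1}{K\cdot q},\qquad M_\perp^2\equiv M^2+\boldsymbol p^2=z\bar z s,\qquad \xi=\frac{s+Q^2}{2W^2+Q^2-s}.\tag{1}$$

In terms of the production angle $\theta$ in the pair rest frame,

$$z=\tfrac12(1+\beta\cos\theta),\qquad p=\tfrac12\sqrt s\,\beta\sin\theta,\qquad \beta^2=1-4M^2/s.\tag{2}$$

A small $|t|$ places no restriction on $p$. The case $p=0$ treated in [10] corresponds only to $\theta=0,\pi$.

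We shall use

$$\tau=\frac{p^2}{M_\perp^2},\quad \kappa=1-2\tau,\quad \rho=\frac{Q^2}{s},\quad u=\frac{x+\xi}{2\xi},\quad \omega=(1+\rho)u-\rho.\tag{3}$$

In all coefficient functions we set $M_\perp=1$, so that $p^2=\tau$ and $M^2=\bar\tau$.

Axis 3 points along the photon. Axis 1 ($\parallel$) points along $\boldsymbol p$, and axis 2 ($\perp$) is normal to the production plane. A transverse photon has the real polarization vector $\boldsymbol\varepsilon$. The $J/\psi$ polarization vectors are

$$\varepsilon_T=n+\frac{\boldsymbol p\cdot\boldsymbol n}{K\cdot p_1}K,\qquad \varepsilon_L=\frac{p_1}{M}-\frac{M}{K\cdot p_1}K,\tag{4}$$

where $\boldsymbol n$ is a real transverse unit vector. Below, all vectors other than $q,K,p_{1,2},\bar P$ are two-dimensional, and $k\times k'=k^1k'^2-k^2k'^1$. In $k\times j$, the symbol $j$ stands for the unit vector along axis $j$.

### B. Amplitudes of the process

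With the conventions of [1], in light-cone gauge, the gluon GPDs form the tensor

$$F^{ij}(x)=\frac1{\bar P^+}\int\frac{dr^-}{2\pi}e^{ix\bar P^+r^-}\langle P'|G^{+j}(-r/2)\,G^{+i}(r/2)|P\rangle=F^{ji}(-x).$$

Its trace $F^g$ contains $H^g,E^g$. Its antisymmetric part contains $\tilde H^g,\tilde E^g$, and its symmetric traceless part contains the four transversity GPDs [15]. For the light quarks we define

$$F^\Sigma=\sum_q[F^q(x)-F^q(-x)],\qquad \tilde F^\Sigma=\sum_q[\tilde F^q(x)+\tilde F^q(-x)].$$

Up to an overall phase, the amplitude is

$$\mathcal M=\frac{16\,e\,e_c(4\pi\alpha_s)^2\,z\bar z\sqrt{\langle O_{J/\psi}\rangle\langle O_{\eta_c}\rangle}}{N_c^2\,M\,M_\perp^3}\;\mathcal A,\tag{5}$$

$$\mathcal A=\int_{-1}^1\frac{dx\;C^{ij}F^{ij}}{(x+\xi-i0)(x-\xi+i0)}+C_F\int_{-1}^1dx\,\frac{C_qF^\Sigma-i\tilde C_q\tilde F^\Sigma}{x-x_0+i0}.\tag{6}$$

Here $x_0=\xi\rho/(1+\rho)$, and $\langle O\rangle=N_c|R(0)|^2/2\pi$ in terms of the radial wave function. The gluon coefficient is a sum of diagrams with one heavy-quark trace (type A) and with two traces (type B),

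$$C^{ij}e^ie'^j=C_A^{X=J/\psi}+C_A^{X=\eta_c}+C_B .$$

The vectors $e,e'$ are the polarizations of the target gluons. The label $X$ denotes the meson that receives the antiquark created by the photon, and $Y$ is the other meson. The fraction and transverse momentum of $X$ are $(w,\ell)=(z,\boldsymbol p)$ for $J/\psi$ and $(\bar z,-\boldsymbol p)$ for $\eta_c$. The propagators are

$$c=2-w,\qquad a=\frac1{c\omega-\bar w+i0},\qquad b=\frac1{2\omega-1+i0},\tag{7}$$

and $a_0,b_0$ are their values at $\omega=-\rho$.

The spin algebra is that of the quaternion units $I_k=-i\sigma_k$. We write $\hat k=k^1I_1+k^2I_2$ and ${\rm Re}=\frac12{\rm Tr}$. The meson projectors are $\Pi=\hat n$ for a transverse $J/\psi$, $\Pi=1$ for a longitudinal one, and $\Pi=I_3$ for $\eta_c$. The vertices are

$$\begin{aligned}
v_1&=-\bar w\,k_1\!\cdot\varepsilon-(k_1\times\varepsilon)I_3+M\hat\varepsilon,\\
v_2^j&=(1+2\bar w)k_2^j-(k_2\times j)I_3+MI_j,\\
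v_3^j&=(w-\bar w)k_3^j+(k_3\times j)I_3+MI_j,\\
v_B^j&=-k_2^j+\bar z(k_2\times j)I_3+\bar z^2MI_j .
\end{aligned}\tag{8}$$

They define four polynomials, written out in Appendix B:

$$\begin{aligned}
N_0&=\tfrac12{\rm Re}\,[v_2^jv_1\Pi_Xv_3^j\Pi_Y],& N_q&=-\tfrac12{\rm Re}\,[I_j\hat\varepsilon\,\Pi_Xv_3^j\Pi_Y],\\
N_g&=2c\bar w\,{\rm Re}\,[v_1\Pi_X\Pi_Y],& N_B&=(e'\times j)\,{\rm Re}\,[v_B^jv_1\Pi_{J/\psi}].
\end{aligned}\tag{9}$$

For a longitudinal photon, set $v_1=wcQ$ and $N_q=0$.

Let $\partial_r=e\cdot\partial/\partial k_r$ and $\partial'_r=e'\cdot\partial/\partial k_r$. After differentiation we put $k_1=k_2=k_3=\ell$. Then

$$\begin{aligned}
c\,C_A={}&a\,(\partial_1+2\bar wa_0\,\ell\cdot e)\big[2\bar wC_F\,\ell\cdot e'\,(N_0+N_g)+\chi_3\partial_2'N_0\big]\\
&+ab\,\chi_1(\partial_1+2\bar wa_0\,\ell\cdot e)(2\ell\cdot e'-\partial_3')N_0\\
&+b\,(2\ell\cdot e'-\partial_3')\big[\chi_4a_0\partial_2N_0+2\chi_2b_0\,\ell\cdot e\,(a_0N_0+N_q)\big]+(e\cdot e')\,S,
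\end{aligned}\tag{10}$$

where

$$S=\bar wC_Fa_0(N_0+N_g)+(C_F+w\bar wN_c)\,b_0(a_0N_0+N_q)-C_F\frac{a_0b_0N_0+b_0N_q+a_0N_g}{1+\rho},$$

$$\chi_1=C_F-\tfrac12wN_c,\quad \chi_2=C_F-w\bar wN_c,\quad \chi_3=C_F-\tfrac12cN_c,\quad \chi_4=C_F-\bar w^2N_c .$$

The type-B term, in which $w=z$ and $\ell=\boldsymbol p$, is

$$C_B=-\frac{\big[a(\partial_1+2\bar za_0\,\boldsymbol p\cdot e)-\bar za_0\partial_2\big]N_B}{2c\bar z\,(\omega-\omega_B+i0)},\qquad \omega_B=1-z\bar\tau.\tag{11}$$

The light-quark coefficient is

$$C_q=\sum_X\frac{w\bar w}{c}\,b_0\,(a_0N_0+N_q).\tag{12}$$

To obtain $\tilde C_q$, replace $v_3^j$ by $\epsilon^{kj}v_3^k$ in (12), with $\epsilon^{12}=1$.

The poles of $C^{ij}$ are located at

$$x_k=\xi\,\frac{2\omega_k-1+\rho}{1+\rho},\qquad \omega_k\in\Big\{\frac{\bar z}{2-z},\ \frac z{1+z},\ \frac12,\ 1-z\bar\tau\Big\}.\tag{13}$$

Since $0<\omega_k<1$, they lie strictly inside $|x|<\xi$. Poles that multiply each other never coincide. In (10) we have $\bar w/c<1/2$, and in (11)

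$$D\equiv c\,\omega_B-\bar z=\bar z^2+cz\tau>0.$$

All poles in (6) are therefore simple, including those at $x=\pm\xi$, and none pinches the contour. The amplitude is finite for Hölder-continuous GPDs.

At $p=0$ our result disagrees with [10], and two general arguments decide between them.

- At fixed partonic kinematics the gluons carry momenta $uK$ and $\bar uK$, so the poles must lie at fixed $x/\xi$. At threshold and $Q=0$ we find $|x|/\xi=0,\frac13,1$. The list in Eq. (39) of [10] includes $|x|/\xi=\xi/(1+\xi)$ and $3+1/(2+2\xi)$.
- The $\eta_c$ is a pseudoscalar, so the $H^g$ term must be proportional to $\varepsilon\times n$. In [10] it is proportional to $\varepsilon\cdot n$.

## III. Analytic results for photoproduction

From now on $Q=0$, so that $\omega=u$, $a_0=-1/\bar w$ and $b_0=-1$. If $\phi$ is the azimuth of $\boldsymbol p$, the cross-section is

$$\frac{d\sigma}{dt\,ds\,dz\,d\phi}=\frac{|\mathcal M|^2}{512\pi^4W^4}.$$

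### A. Explicit coefficient functions

Partial fractions bring (10) to the form

$$C_A=(C_Fr_1+\chi_1r_2)\,a+(\chi_1r_3+\chi_2r_4)\,b+r_0,\tag{14}$$

with the $r_k$ given in (B7). Reflection in the production plane allows three polarization states for unpolarized gluons: $(\gamma,J/\psi)=(\parallel,\perp)$, $(\perp,\parallel)$ and $(\perp,L)$.

Table I gives the coefficient $\frac12C^{ii}$ of $F^g$, with $\lambda=1-2\bar w^2$. The first four rows are to be multiplied by $M$, the fifth by $p$ and the sixth by $-p$.

**Table I.** Type-A coefficients of the unpolarized gluon GPDs.

| State; $X$ | $r_1$ | $r_2$ | $r_3$ | $r_4$ | $r_0$ |
|---|---|---|---|---|---|
| $\parallel\perp$; $J/\psi$ | $\bar w^2(2\tau-\frac1c)$ | $\bar w$ | $3-\frac1w$ | $-\frac{\lambda}{w\bar w}$ | $C_F(\frac1c-2w)-N_cw$ |
| $\parallel\perp$; $\eta_c$ | $-\frac{c\bar w}{w}-2\bar w^2\tau$ | $\frac{1+\bar w^2}{w}$ | $\frac{3\bar w-1}{w}$ | $-\frac{2\bar w}{w}$ | $2C_Fw$ |
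| $\perp\parallel$; $J/\psi$ | $\bar w^2(\frac1c-\frac{2\tau}w-4\tau\bar\tau)$ | $\frac{4c\bar w\tau\bar\tau}{w}-\bar w$ | $\frac{1-8\bar w\tau\bar\tau}w-3$ | $\frac{\lambda}{w\bar w}+\frac{2\tau}w-4\tau^2$ | $C_F(2w-\frac1c+2\bar w\tau)+N_cw(1-2\bar w\tau)$ |
| $\perp\parallel$; $\eta_c$ | $\frac{c\bar w}w-4w\bar w\tau\bar\tau$ | $4c\tau\bar\tau-\frac{1+\bar w^2}w$ | $\frac{1-3\bar w}w-8\tau\bar\tau$ | $\frac{2\bar w}w+\frac{2\tau(1-2w\tau)}{\bar w}$ | $-2w(C_F\bar\tau+N_cw\tau)$ |
| $\perp L$; $J/\psi$ | $2\bar w^2[\bar\tau(\frac1w+\kappa)-\frac1{wc}]$ | $-\frac{2c\bar w\kappa\bar\tau}w$ | $\frac{\bar w-w+4\bar w\kappa\bar\tau}w$ | $\frac w{\bar w}-\frac{2\bar w\bar\tau}w+4\tau\bar\tau$ | $C_F(\frac1c-2\bar w\bar\tau)+N_cw(w+2\bar w\bar\tau)$ |
| $\perp L$; $\eta_c$ | $-\frac{2\bar w^2}{wc}-2w\bar w\kappa\bar\tau$ | $2c\kappa\bar\tau$ | $\frac{\bar w-w}w-4\kappa\bar\tau$ | $\frac w{\bar w}+2\bar\tau-\frac{4w\tau\bar\tau}{\bar w}$ | $C_F(\frac1c+2w\bar\tau)-N_cw^2\kappa$ |

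For the same three states, in the same order, the type-B and quark terms are

$$\tfrac12C_B^{ii}=\frac{-1}{2c\,(u-\omega_B+i0)}\Big\{M\big[z(c\tau-\tfrac{\bar z}2)a-1\big],\ \ M\big[(\tfrac{z\bar z}2-c\tau)a+1\big],\ \ p\big[(c\bar\tau-1)a+1\big]\Big\},\tag{15}$$

$$C_q=\big\{-zM,\ \ (z-2\bar z\tau)M,\ \ (z+\bar z\kappa)p\big\}.\tag{16}$$

The polarized quark coefficient is $\tilde C_q=-zM\,\varepsilon\cdot n$ for a transverse $J/\psi$, and it vanishes for a longitudinal one.

Two consequences follow at once. First, $C_q$ is nonzero even at $p=0$, so the light quarks cannot be dropped at leading order. Second, $H^g$ produces longitudinal $J/\psi$ mesons at leading twist, with an amplitude proportional to $p/M_\perp$.

### B. Reconstruction of the gluon GPDs

Fix $\xi$, $t<t_{\min}$, $z$ and the factorization scale. By (1), a scan of $s$ together with $W$ then varies $\tau$. We show the following.

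*If two Hölder-continuous sets of GPDs give the same amplitudes for all polarizations and azimuths on some interval of $\tau$, then all eight gluon GPDs of the two sets agree for $-1\le x\le1$.*

Consider the difference of the two sets, and rotate $\boldsymbol p$ at fixed proton momenta. The trace of $F^{ij}$ gives a $\phi$-independent term in the $(\parallel,\perp)$ amplitude. The antisymmetric part gives one in the $(\perp,\perp)$ amplitude. The two traceless components give the $\cos2\phi$ and $\sin2\phi$ terms of $(\parallel,\perp)$. Each of these four terms thus involves a single gluon function $F(x)$.

Among the poles (13), only $\omega_B$ depends on $\tau$. After division by $M$, each term therefore has the form

$$R_0(\tau)+R(\tau)\,J(\tau),\qquad J=\int\frac{dx\,F(x)}{(x+\xi-i0)(x-\xi+i0)(u-\omega_B+i0)}.$$

Here $R_0$ is a rational function, and it includes the quark contribution. From (11) and (B6), $R=\bar z/4D$ for the trace and the antisymmetric part, and $R=-(\bar z+2z\tau)/4D$ for the traceless part. Neither vanishes, so a vanishing amplitude makes $J$ rational in $\tau$.

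With $x_*=\xi(2\omega_B-1)$, partial fractions give

$$\int\frac{dx\,F}{x-x_*+i0}=\frac{x_*^2-\xi^2}{2\xi}J+\int\frac{dx\,(x+x_*)F}{(x+\xi-i0)(x-\xi+i0)}.\tag{17}$$

The left side is the boundary value from below of $\int dx\,F/(x-\zeta)$, which is analytic in the $\zeta$ plane cut along $[-1,1]$. It equals a rational function on an interval. By the reflection principle and the identity theorem, it equals that function throughout the cut plane. Its jump across the cut, $2\pi iF$, then vanishes except at finitely many points, and $F=0$ by continuity. The proton helicity amplitudes separate the individual GPDs [15], which completes the proof.

Inside $|x|<\xi$ no analytic continuation is needed. Take $\theta=90^\circ$, where $z=\frac12$, $\tau=\beta^2$ and $x_*=\xi\tau$. Let $\mathcal A$ now denote the $\phi$-independent amplitude with $F^g,F^\Sigma$ replaced by $H^g,H^\Sigma$. Define

$$Y_1=\kappa\frac{\mathcal A_{\perp\parallel}}M+2\tau\frac{\mathcal A_{\perp L}}p,\qquad Y_2=\frac{\mathcal A_{\parallel\perp}}M,\qquad Y_3=-2\bar\tau\frac{\mathcal A_{\perp\parallel}}M+\kappa\frac{\mathcal A_{\perp L}}p,$$

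$$\langle f\rangle=\int\frac{dx\,f\,H^g}{(x+\xi-i0)(x-\xi+i0)},\qquad \Sigma=\int dx\,\frac{H^\Sigma}{x}.$$

The number $\Sigma$ is real because $H^\Sigma$ is odd in $x$. For $N_c=3$, Table I and Eqs. (15) and (16) give

$$\begin{aligned}
Y_3&=\tfrac12\langle a\rangle-\tfrac89\bar\tau\big(2\langle a\rangle+\langle1\rangle\big),\\
Y_1+Y_2&=\tau\big(\tfrac7{18}\langle a\rangle-\tfrac73\langle b\rangle-\tfrac89\langle1\rangle\big),\\
Y_2&=-\tfrac{17}{36}\langle a\rangle-\tfrac76\langle b\rangle-\tfrac{11}{18}\langle1\rangle-\tfrac23\Sigma+\frac{2J+(6\tau-1)\langle a\rangle}{4(1+3\tau)}.
\end{aligned}\tag{18}$$

Thus $Y_3$ is linear in $\tau$, and its values at two invariant masses fix the constants $\langle a\rangle$ and $\langle1\rangle$. The second line gives $\langle b\rangle$, and the third gives $J$ up to the real term with $\Sigma$.

We insert $J$ in (17), use that $H^g$ is even, and take the imaginary part. The quark term drops out:

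$$\boxed{H^g(\xi\tau,\xi,t)=\frac\xi\pi\,{\rm Im}\left\{(1-\tau^2)\left[(1+3\tau)\Big(Y_2-\frac{Y_1+Y_2}{2\tau}+\frac{\langle1\rangle}6\Big)+\frac{11+6\tau}{12}\langle a\rangle\right]-\tau\langle1\rangle\right\}}\tag{19}$$

As $\beta$ runs from 0 to 1, this formula covers $0<x<\xi$ point by point. The integral $\langle1\rangle$ is also the one that appears in single $J/\psi$ photoproduction [7].

## IV. Conclusions

Equations (5)–(12) give the complete leading-twist Born amplitude of exclusive $J/\psi\,\eta_c$ production. They extend [10] to all angles, to gluon transversity and to light-quark exchange, and they correct its coefficient function at $p=0$. The cross-section estimates of [10] should therefore be redone. We have not made new numerical estimates.

The amplitude is finite and can be inverted, explicitly so through (19). These statements hold at leading order, and finiteness at this order does not prove factorization to all orders. The inversion requires amplitudes together with their phases, and we have not addressed how well these can be measured. Outside $|x|<\xi$, uniqueness rests on analytic continuation, so we expect practical constraints mainly inside that region.

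## Appendix A: Light-front rules in the field of the target

We use $K\cdot r$ as the time variable and choose the gauge $K\cdot A=0$. A parton with fraction $\alpha=K\cdot k/K\cdot q$ and transverse momentum $k$ has energy $(k^2+m^2)/\alpha$. The photon has $\alpha=1$ and energy $-Q^2$.

A target gluon of momentum $uK$ has $\alpha=0$ and supplies the energy $u(s+Q^2)$. After it is absorbed, the available energy is $\omega s$. The two target gluons are thus modes of a transverse field $A$ that depends only on time.

The light-front Hamiltonian contains the transverse gauge field through the covariant derivatives, their commutator, and the longitudinal derivative of the field. The last vanishes for our background. The commutator $[A^1,A^2]$ is antisymmetric in color and drops out for a singlet gluon pair. The background therefore acts only through the substitution $k\to k-g\,T\!\cdot\!A$ in energies and vertices, where $T$ is the color charge of the line.

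In two-component form [11], the vertex for $(\alpha,k)\to(\alpha',k')$ plus a vector boson $(\alpha_g,l)$ with polarization $j$ is

$$V^j=\frac{2l^j}{\alpha_g}-\frac{k^j}\alpha-\frac{k'^j}{\alpha'}+\Big[\Big(\frac{k'}{\alpha'}-\frac k\alpha\Big)\times j\Big]I_3+m_c\Big(\frac1{\alpha'}-\frac1\alpha\Big)I_j .\tag{A1}$$

Antiquarks are obtained by reversing $(\alpha,k)$. The remaining rules are as follows.

- An intermediate state of energy $E$ gives $1/d$, with $d=({\rm available\ energy})-E+i0$.
- A propagating gluon gives $1/\alpha_g$.
- An instantaneous quark gives $-I_j\hat\varepsilon/\alpha$, and an instantaneous gluon gives $4/\alpha_g^2$.
- A longitudinal photon, with polarization $QK/(K\cdot q)$, has the vertex $2Q$ and no instantaneous-quark term.
- Each external fermion gives $\sqrt\alpha$, and each closed trace gives $-1$.

For a quark and an antiquark of equal velocity, the vector current is proportional to $\hat n$ for transverse polarization and to $1$ for longitudinal polarization. The remaining orthogonal matrix $I_3$ is the spin singlet. These are the projectors of Section II.

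At second order, the product of two background fields is replaced by [1,7]

$$\frac{\delta^{ab}}{N_c^2-1}\int\frac{dx\,F^{ij}}{(x+\xi-i0)(x-\xi+i0)}.\tag{A2}$$

We assign the fraction $u$ and polarization $e$ to the gluon absorbed first. The integral over $x$ then includes the crossed ordering. The prescription in (A2) makes the field vanish in the far future, so the final mesons need no gauge links.

## Appendix B: Evaluation of the coefficient functions

Since all fractions $\alpha$ are positive, the vertices occur in a fixed order. The photon creates a pair, one member emits a gluon, and the gluon creates the second pair. We let the quark emit the gluon. Emission by the antiquark gives an equal contribution by charge conjugation.

### 1. Type-A diagrams

The exchanged gluon divides the heavy-quark trace into two arcs, one through each meson. Let $\mathsf X$ and $\mathsf Y$ denote $2g\,T\!\cdot\!A$ inserted on the arcs through $X$ and $Y$. Their color contractions are

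$$\mathsf{XX},\ \mathsf{YY}\to C_F,\qquad \mathsf{XY}\to-\frac1{2N_c}.$$

Color conservation then fixes the values of $(2\alpha,2k)$ on all lines:

| Line | $(2\alpha,2k)$ |
|---|---|
| antiquark in $X$ | $(w,\ \ell+\mathsf X)$ |
| quark before emission | $(c,\ -\ell-\mathsf X)$ |
| quark in $Y$ | $(\bar w,\ -\ell-\mathsf Y)$ |
| exchanged gluon | $(1,\ \mathsf Y-\mathsf X)$ |
| quark in $X$ | $(w,\ \ell-\mathsf X)$ |
| antiquark in $Y$ | $(\bar w,\ -\ell+\mathsf Y)$ |

By (A1), the three vertices are $2v_1/(wc)$, $v_2^j/(\bar wc)$ and $v_3^j/(w\bar w)$. Their arguments are

$$k_1=\ell+\mathsf X,\qquad k_2=\ell+\mathsf U,\qquad k_3=\ell-\mathsf Z,$$

where $\mathsf U=c\mathsf Y-\bar w\mathsf X$ and $\mathsf Z=\bar w\mathsf X+w\mathsf Y$. The contractions $\mathsf{XZ},\mathsf{ZZ},\mathsf{XU},\mathsf{UZ}$ equal $\chi_1,\chi_2,\chi_3,\chi_4$.

The energies of the $c\bar c$, $c\bar cg$ and four-quark states are given by

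$$\begin{aligned}
w\bar wc\,E_1&=\bar w+2\bar w\,\ell\cdot\mathsf X+\bar w\mathsf X^2,\\
2w\bar w\,E_2&=1+2\ell\cdot\mathsf Z+\bar w\mathsf X^2+w\mathsf Y^2+w\bar w(\mathsf X-\mathsf Y)^2,\\
w\bar w\,E_3&=1+\bar w\mathsf X^2+w\mathsf Y^2 .
\end{aligned}\tag{B1}$$

Without insertions, the first two denominators are $1/d_1=w\bar wc\,a$ and $1/d_2=2w\bar w\,b$. The propagating, instantaneous-quark and instantaneous-gluon graphs then add up to

$$\frac{32}c\,\big(ab\,N_0+b\,N_q+a\,N_g\big).\tag{B2}$$

The factors $a,b$ take the values $a_0,b_0$ before the first absorption. They are given by (7) between the two absorptions, and equal 1 after the second.

There are five linear insertions. In time order they are

$$\mathsf X\partial_1,\qquad 2\bar w\,\mathsf X\,\ell\cdot e,\qquad \mathsf U\partial_2,\qquad 2\mathsf Z\,\ell\cdot e,\qquad -\mathsf Z\partial_3 .$$

The second and fourth act in an intermediate state and bring one more propagator of that state. The vertices are linear in the field, so none can be used twice. The time-ordered pairs of insertions fall into three groups.

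1. The first gluon is in position 1 or 2, and the second in position 2 or 3. This gives the first line of (10).
2. The first is in position 1 or 2, and the second in position 4 or 5. This gives the second line.
3. The first is in position 3 or 4, and the second in position 4 or 5. This gives the term proportional to $b$ in the third line.

The quadratic terms of (B1) give the three terms of $S$. In the last of them we used $w\bar w\,d_3=-(1+\rho)$. Note that $E_3$ has no linear term, because the constituents of each meson have equal velocities and opposite colors. This is why $C^{ij}$ has no poles at $u=0,1$.

### 2. Type-B diagrams

Color requires one target gluon on each trace. By charge conjugation, the trace that contains the photon forms the $J/\psi$. The linear energy insertions cancel within each meson. The first gluon therefore acts at the photon vertex, in the first intermediate state, or at the emission vertex. The second acts at the splitting vertex.

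Here (A1) gives the emission vertex $2v_B^j/(zc\bar z)$, with $k_2=\boldsymbol p-\bar z\mathsf X$. The $J/\psi$ trace is then

$$\frac8{zc}\,\big[a(\partial_1+2\bar za_0\,\boldsymbol p\cdot e)-\bar za_0\partial_2\big]\,{\rm Re}\,[v_B^jv_1\Pi_{J/\psi}].$$

The $\eta_c$ trace equals $4(e'\times j)/\bar z$, and the gluon denominator is $\bar zd_2=(\omega-\omega_B)/z$. The instantaneous graphs admit no linear insertion on one of the two traces and do not contribute.

The color factor is $1/4N_c$, compared with $1/2N_c$ times the contractions for type A. With the sign of the extra trace, the relative weight is $-\frac12$. Dividing by the factor 32 of (B2) gives (11).

### 3. Light quarks and normalization

A light-quark line must emit two gluons, since a single gluon cannot carry a color singlet. One gluon attaches to the pair created by the photon, and the other creates the second pair. This is a tree diagram of order $eg^4$, like those above. If the photon attaches to the light line instead, the heavy trace vanishes by charge conjugation.

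The light line thus acts as a Compton insertion on the exchanged gluon. Only transverse polarizations couple to it, because its Dirac projector is proportional to $\gamma\cdot K$. The intermediate light quark has virtuality $d_2/2$ and numerator $2\bar P\cdot k=(s+Q^2)/4\xi$. Their ratio is $1/(x-x_0+i0)$.

Angular momentum conservation selects equal helicities of the gluon and the absorbed quark. Adding the crossed graph, we find the following shift of the squared gluon mass:

$$\frac{g^2C_F}{N_c^2-1}\int dx\,\frac{\delta^{kj}F^\Sigma-i\epsilon^{kj}\tilde F^\Sigma}{x-x_0+i0}.\tag{B3}$$

The term $(\mathsf X-\mathsf Y)^2$ of (B1) is also a mass shift. By (A2) it equals

$$\frac{g^2N_c}{N_c^2-1}\,\delta^{kj}\int\frac{dx\,F^g}{(x+\xi-i0)(x-\xi+i0)},$$

and it produces the part of $S$ that contains $w\bar wN_c$. Substituting (B3) for it gives (12) and the second term of (6).

The prefactor in (5) is $e\,e_cg^4$ times the following factors:

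- $32/M_\perp^3$ from (B2);
- $z\bar z/4$ from the external spinors;
- $4$ from the normalization of $\mathsf X,\mathsf Y$;
- $1/2N_c$ from color;
- $1/2$ from the two spin projectors;
- $2$ from charge conjugation;
- $\sqrt{\langle O\rangle/N_cM}$ for each meson.

### 4. Explicit traces

Put $\sigma=k_2\cdot k_3$, $h=k_2\times k_3$ and $k_\pm=k_2\pm k_3$. For $G(\Pi)=\frac12v_3^j\Pi v_2^j$, quaternion multiplication gives

$$\begin{aligned}
G(I_3)&=(\lambda\sigma+M^2)I_3+h-\bar wMI_3\hat k_+,\\
G(1)&=\lambda\sigma-M^2-hI_3+\bar wM\hat k_-,\\
G(\hat n)&=-2\bar w^2\sigma\hat n-2\bar whI_3\hat n+M(w\,\hat n\hat k_3+c\,\hat k_2\hat n),
\end{aligned}$$

and $N_0={\rm Re}\,[v_1\Pi_XG(\Pi_Y)]$. For a transverse photon and a transverse $J/\psi$,

$$\begin{aligned}
N_0^{X=J/\psi}/M&=-(\varepsilon\times n)(\lambda\sigma+M^2)-(\varepsilon\cdot n)h+\bar w^2(k_1\cdot\varepsilon)(n\times k_+)-\bar w(k_1\times\varepsilon)(n\cdot k_+),\\
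N_0^{X=\eta_c}/M&=-2\bar w^2(\varepsilon\times n)\sigma-2\bar w(\varepsilon\cdot n)h+\bar w(k_1\cdot\varepsilon)\,n\times(wk_3-ck_2)-(k_1\times\varepsilon)\,n\cdot(wk_3+ck_2).
\end{aligned}\tag{B4}$$

The instantaneous terms are $(N_q,N_g)=M(\varepsilon\times n)\,(1,-2c\bar w)$ for $X=J/\psi$, and $M(\varepsilon\times n)\,(0,2c\bar w)$ for $X=\eta_c$.

For a longitudinal $J/\psi$, with upper signs for $X=J/\psi$,

$$\begin{aligned}
N_0&=(k_1\times\varepsilon)(\lambda\sigma\pm M^2)-\bar w(k_1\cdot\varepsilon)h\mp\bar wM^2\,\varepsilon\times k_\pm,\\
N_q&=\bar w\,\varepsilon\times k_3,\qquad N_g=2c\bar w\,k_1\times\varepsilon .
\end{aligned}\tag{B5}$$

With $f^j=e'\times j$, the type-B traces for a transverse and a longitudinal $J/\psi$ are

$$\begin{aligned}
N_B^T/M&=(k_2\cdot f)(\varepsilon\cdot n)-\bar z(k_2\times f)(\varepsilon\times n)+\bar z^3(k_1\cdot\varepsilon)(f\cdot n)-\bar z^2(k_1\times\varepsilon)(f\times n),\\
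N_B^L/\bar z&=(k_2\cdot f)(k_1\cdot\varepsilon)+(k_2\times f)(k_1\times\varepsilon)-\bar zM^2f\cdot\varepsilon .
\end{aligned}\tag{B6}$$

At $Q=0$ we use the identities

$$ab=\frac{2b-ca}w,\qquad w\chi_3=c\chi_1-2\bar wC_F,\qquad w\chi_4=c\chi_2-2\bar w\chi_1 .$$

They turn (10) into (14), with

$$\begin{aligned}
c\,r_1&=2\bar w(\partial_1-2\ell\cdot e)\big[\ell\cdot e'\,(N_0+N_g)-\partial_2'N_0/w\big],\\
w\,r_2&=(\partial_1-2\ell\cdot e)(\partial_2'+\partial_3'-2\ell\cdot e')N_0,\\
cw\,r_3&=2(2\ell\cdot e'-\partial_3')(\partial_1+\partial_2-2\ell\cdot e)N_0,\\
c\,r_4&=(2\ell\cdot e'-\partial_3')\big[2\ell\cdot e\,(N_0/\bar w-N_q)-c\,\partial_2N_0/(w\bar w)\big],\\
c\,r_0&=e\cdot e'\,\big[(wN_c-C_F)N_0-w\bar wN_cN_q+C_F\,wN_g/\bar w\big].
\end{aligned}\tag{B7}$$

Inserting (B4) and (B5) and averaging over $e=e'=\parallel,\perp$ gives Table I.

### 5. Checks

**Lorentz covariance.** With no target gluons and $q^2=s$, we have $a=b=1$ in (B2). Summed over $X$, it gives

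$$64\,\big\{(z-\bar z)M,\ \ -(z-\bar z+2\bar z\tau)M,\ \ 2\bar z\bar\tau p\big\}$$

for the three states of Table I. These are the components of the single structure $\epsilon^{\mu\nu\alpha\delta}\varepsilon_\mu\varepsilon^{J/\psi}_\nu p_{1\alpha}q_\delta$ allowed for $\gamma^*\to J/\psi\,\eta_c$.

**The moving pole.** At $u=\omega_B$ the exchanged gluon is on shell. The squared residues of $C_B$, summed over all polarizations, equal

$$\frac{M^2}{2\bar z^2}\,\frac{D^2+\bar z^4+z^4\tau^2}{D^2}.$$

The second factor equals

$$\frac{\sum_y y^2(y-M^2)^2}{\prod_y(y-M^2)^2},\qquad y\in\{\omega_Bs,\ -\bar z\omega_Bs,\ -\tau/\bar z\}.$$

This is the known kinematic dependence of the squared amplitude of $\gamma g\to J/\psi\,g$ [16], written in its Mandelstam variables.

**Normalization.** Applied to $\gamma p\to J/\psi\,p$, the same rules give

$$\frac{4\pi\alpha_s\,e\,e_c}{N_c}\sqrt{\frac{\langle O_{J/\psi}\rangle}{m_c^3}}\ (\varepsilon\cdot n)\int\frac{dx\,F^g}{(x+\xi-i0)(x-\xi+i0)},$$

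which is the Born amplitude of [7].
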